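\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\zA}{\mathbb A}
\newcommand{\zB}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\Sg}[1]{{\sf Sg}(#1)}
\newcommand{\pr}{{\rm pr}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\textbf{1}}
\newcommand{\Claim}[2]{\par\medskip\noindent{\sc Claim #1.} \emph{#2}\par\smallskip}

\title{A short proof of the connectivity theorem\\ for graphs of finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov proved that any two elements of a finite idempotent algebra omitting
type~\one\ are joined by a path of semilattice, majority, and affine edges. We
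prove this theorem directly from the definitions of subalgebra, congruence, and
term operation. The proof uses no tame congruence theory, absorption, or
classification of simple algebras, and it does not use the theorem that abelian
Taylor algebras are affine. One observation about fibres of relations takes their
place. The argument also covers algebras admitting type~\one, for which a fourth
kind of edge is allowed.
\end{abstract}

\section{Introduction}

The algebraic approach to the Constraint Satisfaction Problem depends on knowing
where a finite algebra has useful term operations. Bulatov
\cite{Bulatov04,Bulatov16} records this information in a graph. Two elements are
adjacent when, in some factor of the subalgebra they generate, they are linked by
a semilattice, majority, or affine operation. The theory rests on the
\emph{connectivity theorem} \cite[Theorem~1]{Bulatov16}: for an idempotent
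algebra omitting type~\one, this graph is connected. That theorem is the subject
of this paper. We do not treat the further results of \cite{Bulatov16} on
reducts, unified operations, and directed paths.

The proof in \cite{Bulatov16} reduces the theorem to simple algebras and handles
them type by type, using tame congruence theory \cite{HM} and Kearnes' theorem
on idempotent simple algebras \cite{Kearnes}. The revised version
\cite{Bulatov20}, which allows type~\one, also draws on results of Valeriote
\cite{Valeriote}, Szendrei \cite{Szendrei}, and Post \cite{Post}. Barto, Brady,
Bulatov, Kozik, and Zhuk \cite{BBBKZ} found a more elementary route through a
theorem on primitive positive definitions from subdirect relations; see also
Brady's notes \cite[Theorem~4.3.8]{Brady}. The edges obtained in \cite{BBBKZ} are
semilattice, majority, or \emph{abelian}. To make the last kind affine one still
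needs the theorem that finite abelian Taylor algebras are affine, which is proved
by tame congruence theory \cite{HM} or by absorption \cite{BKS}. Other parts of
the theory have recently been simplified for minimal Taylor algebras
\cite{BDMPU}.

The proof below needs none of these results. We split the algebra into two parts
and look for \emph{some} edge between them, instead of examining a prescribed
pair. After the reduction to a simple algebra, we may therefore assume that no
pair across the split is a semilattice or majority edge. Every such pair is then
swapped by an automorphism. It follows in a few lines that a relation with one
full fibre and no empty fibre is the full relation, unless the algebra is a
two-element set (Claim~3 below). This one fact yields an abelian group, and then
shows that $x-y+z$ is a term operation.

Several ingredients are borrowed. The reduction to simple algebras, the link
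tolerance in Claim~1, and the two generated relations in Claims~2 and~5 come from
\cite{Bulatov16}. Functional ternary relations are the source of abelianness in
\cite{BBBKZ}. Binary relations with a full row and a full column, and the
description of a relation by a set of free coordinates, are familiar from work on
strictly simple algebras such as \cite{Szendrei}. The fact about monotone
self-dual Boolean operations that we reprove in Claim~3 is due to Post
\cite{Post}. Our contribution is Claim~3 in this setting, and its use in place of
the structure theorems.

\section{Preliminaries}

Throughout, algebras are finite and idempotent, and $A$ is the universe of $\zA$.
We write $\Sg{a,b}$ for the subalgebra generated by $a,b$, and $a^\theta$ for the
block of a congruence $\theta$ containing $a$.

A \emph{relation} always means a subuniverse of a power of $\zA$, possibly empty.
The relation generated by some tuples consists of the results of applying term
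operations to them coordinatewise. Intersections, converses, compositions, and
projections $\pr_I R$ of relations are relations. A mapping $A^k\to A$ is a
homomorphism exactly when its graph is a relation.

By idempotency, singletons are subuniverses. Hence congruence blocks are
subuniverses, constant mappings are homomorphisms, and fixing the values of some
coordinates of a relation leaves a relation on the other coordinates. In
particular, the \emph{fibres}
\[
R[\bu]=\{y\in A\mid (\bu,y)\in R\},\qquad \bu\in A^k,
\]
of a relation $R\subseteq A^k\times A$ are subuniverses of $\zA$. A fibre is
\emph{full} if it equals $A$. For binary $R$ we also call $R[x]$ the \emph{row}
of $x$, and $\{x\mid (x,y)\in R\}$ the \emph{column} of $y$.

An algebra is a \emph{set} if it has no term operations other than projections.
We call $\zA$ \emph{affine} if $A$ carries an abelian group such that addition is
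a homomorphism $\zA^2\to\zA$ and $x-y+z$ is a term operation of $\zA$.

The assumption that $\zA$ \emph{omits type~\one} refers, as in \cite{Bulatov20},
to all factors of subalgebras of $\zA$.\footnote{It cannot refer to the
congruence lattice of $\zA$ alone. Equip $\{0,1,2\}$ with all idempotent
operations that restrict to projections on $\{0,1\}$. Every operation is a
polynomial of this algebra, so it is simple of type \textbf{3}, yet its
subalgebra $\{0,1\}$ is a set.} We use only its immediate consequence that no
such factor is a two-element set.

\section{The graph of an algebra}

\subsection{Types of edges}

Let $a,b\in A$, and let $\theta$ be a congruence of $\Sg{a,b}$ with
$a^\theta\ne b^\theta$. Following \cite{Bulatov16,Bulatov20}, we say that
$\theta$ \emph{witnesses} that $ab$ is
\begin{itemize}
\item a \emph{semilattice edge}, if some term operation induces a semilattice
operation on $\{a^\theta,b^\theta\}$;
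\item a \emph{majority edge}, if some term operation induces the majority
operation on $\{a^\theta,b^\theta\}$;
\item an \emph{affine edge}, if $\Sg{a,b}/\theta$ is affine;
\item a \emph{unary edge}, if $\Sg{a,b}/\theta$ is a two-element set.
\end{itemize}
The graph $\cG(\zA)$ on $A$ has the edges of the first three types, and
$\cG^+(\zA)$ has the edges of all four.

\subsection{Connectivity}

\begin{theorem}[\cite{Bulatov16,Bulatov20}]\label{the:main}
For every finite idempotent algebra $\zA$ the graph $\cG^+(\zA)$ is connected.
If $\zA$ omits type~\one, then every subalgebra $\zB$ of $\zA$ has a connected
graph $\cG(\zB)$.
\end{theorem}

When the elements of an algebra are coloured black and white, we call a pair of
elements \emph{mixed} if their colours differ. The theorem will follow quickly
from a statement about simple algebras.

\begin{prop}\label{pro:simple}
Let $\zA$ be a simple algebra coloured black and white, so that both colours
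occur and every mixed pair generates $\zA$. Then one of the following holds:
\begin{itemize}
\item[(1)] some term operation is a semilattice or majority operation on some
mixed pair;
\item[(2)] $\zA$ is a two-element set;
\item[(3)] $\zA$ is affine.
\end{itemize}
\end{prop}

\begin{proof}
Assume that (1) and (2) fail. We shall repeatedly use the following form of the
hypothesis:
\begin{equation}\tag{$*$}
\text{a fibre, row, or column that contains a mixed pair is full.}
\end{equation}

\Claim{1}{If a relation $R\subseteq A^k\times A$ has no full fibre and
$\pr_{k+1}R=A$, then each fibre has at most one element.}

The pairs of elements lying in a common fibre form a reflexive and symmetric
relation, whose transitive closure is a congruence. By $(*)$ the fibres are
monochromatic, and hence so are the blocks of this congruence. As $\zA$ is
simple, the congruence is the equality.

\Claim{2}{Every mixed pair $a,b$ is swapped by an automorphism of $\zA$.}

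The relation $R$ generated by $(a,b),(b,a)$ is symmetric, and both its
projections equal $A$. It contains neither $(a,a)$ nor $(b,b)$, because a term
operation producing one of these pairs is a semilattice operation on $\{a,b\}$.
By $(*)$, all of $R[a]$ has the colour of $b$, and all of $R[b]$ has the colour
of $a$. A full fibre $R[c]$ would give $c\in R[a]\cap R[b]$, so there is none.
By Claim~1, $R$ is the graph of an endomorphism, which is its own inverse since
$R$ is symmetric.

\Claim{3}{If a relation $R\subseteq A^k\times A$ has a full fibre and no empty
fibre, then $R=A^{k+1}$.}

It suffices to treat $k=1$. Indeed, suppose $R[\bu]$ is full and $\bv$ differs
from $\bu$ in one coordinate. Fixing the other $k-1$ coordinates and applying the
binary case shows that $R[\bv]$ is full. Every tuple is reached from $\bu$ by
such steps.

So let $R$ be binary, with the row of $c$ full. Take $d$ of the colour opposite
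to $c$, and take $e\in R[d]$. The column of $e$ contains $c,d$, so it is full.
We may assume that the pair $c,e$ is mixed: otherwise apply an automorphism
swapping $e$ and $d$ to the second coordinate of $R$. Let $C$ and $E$ be the
colour classes of $c$ and $e$.

Since $R$ contains $(c,c)$ and $(e,e)$, it contains $(x,x)$ for all $x\in A$.
The row of any $x\in C$ now contains $x,e$, and the column of any $y\in E$
contains $y,c$. These rows and columns are full, so
\[
R\supseteq A^2\setminus(E\times C).
\]
If $R$ also contains some $(x,y)\in E\times C$, then the row of $x$ contains
$y,e$ and is full. Every column then contains the mixed pair $c,x$, and $R=A^2$.

It remains to rule out $R=A^2\setminus(E\times C)$. In this case $R\cap R^{-1}$
is a congruence with blocks $C,E$. By simplicity we may write $A=\{0,1\}$, with
$R$ the usual order. All term operations are thus monotone, and by Claim~2 they
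are self-dual, that is, they commute with the swap of $0$ and $1$. As (2) fails,
some term operation $t$ is not a projection. Take a minimal set $I$ of variables
such that $t=1$ when exactly the variables in $I$ equal $1$. It is nonempty by
idempotency. If $I=\{x_i\}$, then monotonicity and self-duality give $t=x_i$; so
$|I|\ge2$. Substitute $x$ for one variable in $I$, $y$ for the others in $I$, and
$z$ for those outside $I$. The resulting operation $g(x,y,z)$ has
$g(1,0,0)=g(0,1,0)=0$ by minimality, and $g(0,0,1)=1-g(1,1,0)=0$. Being
self-dual, $g$ is the majority operation, although (1) fails.

\Claim{4}{Let $a\in A$. If two homomorphisms $\zA^n\to\zA$ agree on all tuples
with at most one entry different from $a$, then they are equal.}

This is trivial for $n=1$. For $n>1$, the tuples on which they agree form a
relation. It contains $A^{n-1}\times\{a\}$ by induction, and its fibre over
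$(a,\dots,a)$ is full. Apply Claim~3.

\Claim{5}{There is an abelian group on $A$ whose addition is a homomorphism
$\zA^2\to\zA$.}

Fix a mixed pair $a,b$ and an automorphism $\sigma$ swapping it. Let $R$ be
generated by
\[
(a,a,b),\quad (a,b,a),\quad (b,a,a).
\]
This relation is invariant under permutations of coordinates. We have
$(a,a,a)\notin R$: a term operation producing this triple commutes with $\sigma$,
and so would be the majority operation on $\{a,b\}$.

In $\pr_{12}R$ the row and the column of $a$ are full by $(*)$. Thus
$\pr_{12}R=A^2$ by Claim~3, which means that $R$ has no empty fibre. Since
$R\ne A^3$, Claim~3 shows that $R$ has no full fibre either. By Claim~1 it is the
graph of a homomorphism $h\colon\zA^2\to\zA$. Put
\[
x+y=\sigma(h(x,y)),\qquad 0=a.
\]
Addition is a homomorphism, and it is commutative by the symmetry of $R$. The
endomorphism $x\mapsto x+0$ fixes the generators $a,b$, so it is the identity.
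The homomorphisms $(x+y)+z$ and $x+(y+z)$ agree when two of the arguments are
$0$, so they are equal by Claim~4. Finally, $\pr_{13}R=A^2$ by symmetry. Hence
for every $x$ there is $y$ with $h(x,y)=b$, that is, with $x+y=0$.

\Claim{6}{The operation $x-y+z$ is a term operation of $\zA$.}

We need two consequences of Claim~5. First, a nonempty proper subuniverse $B$ of
$\zA$ is a singleton. This is Claim~1 for the relation
$\{(x,x+y)\mid x\in A,\ y\in B\}$, all of whose fibres have $|B|$ elements.
Second, every homomorphism $\varphi\colon\zA^k\to\zA$ satisfies
$\varphi(\bu+\bv)+\varphi(\mathbf 0)=\varphi(\bu)+\varphi(\bv)$. This follows
from Claim~4, as both sides are homomorphisms $\zA^{2k}\to\zA$ and they agree
when $\bu$ or $\bv$ is $\mathbf 0$. Consequently
\begin{equation}\tag{$**$}
\varphi(\bu-\bv+\bw)=\varphi(\bu)-\varphi(\bv)+\varphi(\bw).
\end{equation}

Let $T$ be the set of ternary term operations of $\zA$. Choose a longest sequence
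$\bp_1,\dots,\bp_k\in A^3$ for which the evaluation mapping
\[
\varepsilon\colon T\to A^k,\qquad
\varepsilon(t)=(t(\bp_1),\dots,t(\bp_k)),
\]
is onto. It exists because such a sequence has no repetitions, and $k\ge1$
because the single triple $(a,b,b)$ qualifies.

For $\bp\in A^3$ consider the relation
$Q=\{(\varepsilon(t),t(\bp))\mid t\in T\}$. It has no empty fibre, and
$Q\ne A^{k+1}$ by the maximality of $k$. By Claim~3 it has no full fibre. Its
fibres are therefore singletons: by Claim~1 if $\pr_{k+1}Q=A$, and otherwise
because $\pr_{k+1}Q$ is itself a singleton. So there is a homomorphism
$\varphi_\bp\colon\zA^k\to\zA$ with
\[
t(\bp)=\varphi_\bp(\varepsilon(t))\qquad\text{for all }t\in T.
\]
Let $\pi_1,\pi_2,\pi_3\in T$ be the projections. Since $\varepsilon$ is onto,
some $m\in T$ has
$\varepsilon(m)=\varepsilon(\pi_1)-\varepsilon(\pi_2)+\varepsilon(\pi_3)$.
Applying $\varphi_\bp$ and using $(**)$, we obtain
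$m(\bp)=\pi_1(\bp)-\pi_2(\bp)+\pi_3(\bp)$ for every $\bp\in A^3$, as claimed.

\medskip

By Claims~5 and~6, $\zA$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Colour $A$ black and white in any way that uses both colours. To prove that
$\cG^+(\zA)$ is connected, it is enough to find a mixed edge.

Take a minimal subalgebra $\zB$ containing both colours. Every mixed pair in
$\zB$ generates $\zB$. Let $\theta$ be a maximal proper congruence of $\zB$. Its
blocks are proper subuniverses of $\zB$, so they are monochromatic. The simple
algebra $\zB/\theta$ thus inherits a colouring to which
Proposition~\ref{pro:simple} applies. In case (1) let $a^\theta,b^\theta$ be the
mixed pair it provides, and in cases (2) and (3) take any mixed pair. Then
$\Sg{a,b}=\zB$, and $\theta$ witnesses that $ab$ is an edge.

If $\zA$ omits type~\one, none of its subalgebras has a unary edge. The second
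assertion is then the first one applied to each subalgebra.
\end{proof}

\section{Thin edges}

It is known that fewer edges suffice for connectivity; compare
\cite[Proposition~9]{Bulatov16} and \cite{BBBKZ}. The proof above gives such a
refinement with little extra work. Call $ab$ a \emph{thin} semilattice edge if
the equality relation witnesses it. Call an edge $ab$ \emph{minimal} if it is
witnessed by a maximal congruence $\theta$ such that $\Sg{a',b'}=\Sg{a,b}$ for
all $a'\in a^\theta$ and $b'\in b^\theta$.

\begin{corollary}
Theorem~\ref{the:main} remains true if we keep only the thin semilattice edges
and the minimal edges of the other types.
\end{corollary}

\begin{proof}
The mixed edge $ab$ found in the proof of Theorem~\ref{the:main} is minimal, by
the choice of $\zB$ and $\theta$. Suppose $\theta$ witnesses that it is a
semilattice edge, say $f(a,b),f(b,a)\in b^\theta$ for a term operation $f$. We
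iterate $f$ as in \cite{Bulatov16}, setting $f_1=f$ and
$f_{n+1}(x,y)=f(x,f_n(x,y))$. Each $f_n$ acts on $\{a^\theta,b^\theta\}$ as $f$
does. The mapping $y\mapsto f(a,y)$ sends the finite set $b^\theta$ to itself, so
$f_n(a,c)=c$ for some $c\in b^\theta$ and $n\ge1$. In the relation generated by
$(a,c),(c,a)$, the row of $c$ contains $a$ and $f_n(c,a)\in b^\theta$. These two
elements generate $\zB$, so the relation contains $(c,c)$. Hence the mixed pair
$ac$ is a thin semilattice edge.
\end{proof}

\end{document}
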